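\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{{\mathsf G}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\F}{{\mathrm F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\GSp}{{\mathrm{GSp}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Orbit-preserving involutions and invariant distributions}
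\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gelfand and Kazhdan, an involution that preserves all orbits of a $p$-adic algebraic group fixes all invariant distributions. We show that this fails over $\R$ and over $\C$, even for a connected split reductive group acting linearly with finitely many orbits, and for an involution that preserves the orbits over every field of characteristic zero. The vanishing criterion of Bernstein and Zelevinsky fails in the same examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a local field of characteristic zero. Suppose that a linear algebraic group $\sH$ acts on a smooth variety $\sX$, and that $\sigma$ is an involution of $\sX$ normalizing the action, everything being defined over $\F$. When $\F$ is non-archimedean, the following theorem goes back to Gelfand and Kazhdan \cite{gk} (see \cite[Theorems 6.13 and 6.15]{bz}).

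\begin{theorem}\label{padic}
Assume that $\F$ is non-archimedean. If $\sigma$ preserves every $\sH(\F)$-orbit in $\sX(\F)$, then $\sigma$ fixes every $\sH(\F)$-invariant distribution on $\sX(\F)$.
\end{theorem}

This theorem is the main reason for the interest in orbit-preserving involutions. It turns the involutions of \cite[Chapter 4]{mvw} into a description of contragredient representations, and it underlies many multiplicity one theorems. Such involutions also exist over $\R$. Extending a result of Adams \cite{ad}, Han and Sun \cite{hs} proved that $g\mapsto C(g)^{-1}$ preserves every conjugacy class of a connected real reductive group, where $C$ is a fundamental Chevalley involution. It is therefore natural to ask whether Theorem \ref{padic} has an archimedean analogue.

Its proof does not carry over, because distributions supported on an orbit may involve transversal derivatives. Without assumptions on $\sH$ and $\sX$, the statement is easily seen to be false. For example, $\diag(1,-1)$ preserves both orbits of $\SL_2(\R)$ in $\PP^1(\R)\times\PP^1(\R)$, but it negates the invariant distribution
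\begin{equation}\label{seed}
h_1\otimes h_2\mapsto \int_{\PP^1(\R)} h_1\,dh_2 .
\end{equation}
For non-reductive groups, Tauchi \cite{ta} even found actions with finitely many orbits and infinitely many independent invariant distributions. The real question thus concerns reductive groups acting on smooth affine varieties, which is the setting of the generalized Harish-Chandra descent of Aizenbud and Gourevitch \cite{ag}. In this setting transversal derivatives have been overcome in many cases, among them the adjoint action \cite{ag}, the multiplicity one theorems \cite{ags,sz}, and recently all complex symmetric pairs \cite{lxy}. To our knowledge, neither a general theorem nor a counterexample was known. In this note we show that there is no such theorem.

From now on $\F$ is $\R$ or $\C$. For a $\Q$-vector space $V$ and a field $k$ of characteristic zero, put $V_k:=k\otimes_\Q V$.

\begin{theorem}\label{main1}
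There exist a connected split reductive group $\sH$ over $\Q$, a finite dimensional representation $V$ of $\sH$ over $\Q$, and a linear involution $\sigma$ of $V$ normalizing the action, with the following properties.
\begin{itemize}
\item[(a)] For every field $k$ of characteristic zero, $\sH(k)$ has finitely many orbits in $V_k$, and $\sigma$ preserves each of them.
\item[(b)] There is a nonzero $\sH(\F)$-invariant tempered distribution $T$ on $V_\F$ such that $\sigma T=-T$.
\end{itemize}
One may take $\dim V=26$ when $\F=\R$, and $\dim V=16$ when $\F=\C$.
\end{theorem}

By Theorem \ref{padic}, the same involution fixes all invariant distributions over every $p$-adic field. We deduce Theorem \ref{main1} from a more precise result. Groups act on functions by $(\gamma f)(v):=f(\gamma^{-1}v)$, and $\cS$ denotes the Schwartz space.

\begin{theorem}\label{main2}
There exist a connected split reductive group $\G$, an algebraic character $\theta$ of $\G$, and a finite dimensional representation $V$ of $\G$, all defined over $\Q$, with the following properties.
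\begin{itemize}
\item[(a)] For every field $k$ of characteristic zero, $\G(k)$ has finitely many orbits in $V_k$, and $\theta$ maps the stabilizer of each point onto $k^\times$.
\item[(b)] There is a nonzero tempered distribution $T$ on $V_\F$ such that
\[
T(\gamma f)=\theta(\gamma)\,T(f)\qquad\textrm{for all $\gamma\in\G(\F)$ and $f\in\cS(V_\F)$}.
\]
\end{itemize}
\end{theorem}

An equivariant distribution on a single orbit is a smooth density, so it can be nonzero only if its character is positive on the stabilizers. By (a), no orbit carries a nonzero distribution with the equivariance in (b). Over a $p$-adic field this would force $T=0$, by the vanishing criterion of Bernstein and Zelevinsky \cite[Theorem 6.9]{bz}. Hence that criterion also fails for linear actions of real and complex reductive groups.

It does not help to require that the group be simple and that the involution commute with it.

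\begin{coro}\label{main3}
For every sufficiently large $N$, there exist a smooth affine $\SL_N$-variety $\sX$ and an $\SL_N$-equivariant involution of $\sX$, both defined over $\Q$, with the following properties. For every field $k$ of characteristic zero, $\SL_N(k)$ has finitely many orbits in $\sX(k)$, all preserved by the involution. The involution negates some nonzero $\SL_N(\F)$-invariant distribution on $\sX(\F)$.
\end{coro}

The idea is to transplant \eqref{seed} into a vector space. The form \eqref{seed} is really a form on the Steinberg representation $C^\infty(\PP^1(\F))/\C$. We construct a nonzero equivariant map to this representation from the Schwartz space of a $12$-dimensional representation of $\GSp_4\times\GL_1\times\GL_2$ in which every stabilizer projects onto a group containing a Borel subgroup of $\GL_2$. The map is the difference between a logarithmic integral and its partial Fourier transform. The latter is the operator by which a reflection acts in the Weil representation \cite{we} of the dual pair $(\Sp_4,\mathrm O_{3,3})$, but the proofs use nothing beyond Fourier inversion.

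Our representations carry no invariant nondegenerate quadratic form, whereas the slices arising from symmetric pairs do. We do not settle the archimedean analogue of Theorem \ref{padic} under this additional assumption.

\section{Orbits}\label{secorb}

In this section $k$ is any field of characteristic zero. All the spaces and groups that we introduce are defined over $\Q$.

Put $U:=k^2$ and $W:=U\oplus U$, with the symplectic form
\[
\langle (a,b),(a',b')\rangle:=a\cdot b'-b\cdot a'.
\]
Write $\nu$ for the similitude character of $\GSp(W)$, and put
\[
E:=\Hom(U,W)\oplus W,\qquad \sA:=\GSp(W)\times\GL_1 .
\]
The group $\sA\times\GL(U)$ acts on $E$ by
\[
(s,t,g)\cdot(x,m):=(s\circ x\circ g^{-1},\ t\,sm).
\]

\begin{defi}
Let $A$ be a group, and let $A\times \GL(U)$ act on a set $Y$. We say that $Y$ is of Borel type if $\GL(U)$ has finitely many orbits in $A\backslash Y$, and every element of $A\backslash Y$ is fixed by the stabilizer in $\GL(U)$ of some line in $U$.
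\end{defi}

\begin{lemma}\label{borel}
The $\sA(k)\times\GL(U)$-set $E$ is of Borel type.
\end{lemma}

\begin{proof}
View $e=(x,m)\in E$ as the linear map
\[
U\oplus k\rightarrow W,\qquad (u,c)\mapsto xu+cm .
\]
Then $(s,t,g)\cdot e=s\circ e\circ(g^{-1}\oplus t)$. Let $\omega_e$ be the pull-back of the symplectic form through $e$. By Witt's theorem and the surjectivity of $\nu$, the $\GSp(W)$-orbit of $e$ is determined by $\ker e$ and $k^\times\omega_e$.

If $\omega_e\neq0$, let $S_e$ be its radical. As $U\oplus k$ has dimension $3$, this is a line, it determines $k^\times\omega_e$, and $\ker e$ equals $0$ or $S_e$. If $\omega_e=0$, put $S_e:=\ker e$. Thus there are three types of elements, and the $\GSp(W)$-orbit of $e$ is determined by its type and the nonzero subspace $S_e\subset U\oplus k$. The element $(1,t,g)$ preserves the type and replaces $S_e$ by $(g\oplus t^{-1})S_e$.

The group $\GL(U)\times k^\times$ has three orbits on the lines and three orbits on the planes of $U\oplus k$. This gives the finiteness assertion. It remains to find, for each nonzero subspace $S$, a line $L\subset U$ such that every $g$ stabilizing $L$ extends to a map $g\oplus y$ ($y\in k^\times$) stabilizing $S$.

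If $S=k(u,c)$ with $u\neq 0$, take $L=ku$ and define $y$ by $gu=yu$. If $S$ is the kernel of a functional $(\ell,c)$ with $0\neq\ell\in U^*$, take $L=\ker\ell$ and define $y$ by $\ell\circ g=y\ell$. The remaining subspaces $k$, $U$ and $U\oplus k$ are stable under all maps $g\oplus y$.
\end{proof}

We now define a group $\G_0$, a representation $V_0$ and a character $\theta$. The definition depends on the field $\F$ for which Theorem \ref{main2} is to be proved. For $\F=\R$, put
\[
\G_0:=\sA\times\sA\times\GL(U),\qquad V_0:=E\oplus E,\qquad \theta(a_1,a_2,g):=\det g .
\]
Here the $i$th factor $\sA$ acts on the $i$th summand, and $\GL(U)$ acts on both. For $\F=\C$, put
\[
\G_0:=\sA\times\GL_1\times\GL(U),\qquad V_0:=E\oplus U^*,\qquad \theta(a,c,g):=c^{-2}\det g .
\]
Here $(a,c,g)$ acts on $E$ through $(a,g)$, and on $U^*$ by $\ell\mapsto c\,\ell\circ g^{-1}$.

\begin{lemma}\label{orbits}
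In both cases, $\G_0(k)$ has finitely many orbits in $V_0$, and $\theta$ maps the stabilizer of each point onto $k^\times$.
\end{lemma}

\begin{proof}
The $k^\times\times\GL(U)$-set $U^*$ is clearly of Borel type, and so is $E$ by Lemma \ref{borel}. For a set $Y$ of Borel type, every $\GL(U)$-orbit in $A\backslash Y$ is an equivariant image of $\PP(U)$. Since $\GL(U)$ has two orbits in $\PP(U)\times\PP(U)$, the first assertion follows.

Let $(e_1,e_2)\in E\oplus E$. Choose a basis of $U$ in which the lines attached to $e_1$ and $e_2$ by Lemma \ref{borel} are coordinate lines. For each $y\in k^\times$, the element $g=\diag(1,y)$ then lifts to an element $(a_1,a_2,g)$ of the stabilizer, and $\theta$ takes the value $y$ on it.

Let $(e,\ell)\in E\oplus U^*$. Choose a basis $u_1,u_2$ of $U$ such that $\ell(u_2)=0$ and the line attached to $e$ is a coordinate line. Then $g=\diag(1,y)$ fixes $\ell$. It lifts to an element $(a,1,g)$ of the stabilizer, and again $\theta$ takes the value $y$.
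\end{proof}

\section{Logarithmic integrals}

We keep the notation of Section \ref{secorb}, with $k=\F$. Let $|\cdot|$ be the normalized absolute value of $\F$, so that $|z|=z\bar z$ when $\F=\C$. Fix a nontrivial unitary character $\psi$ of $\F$. Equip $\F$ with the self-dual Haar measure, and all the vector spaces with product measures. The Fourier transform
\[
\widehat\varphi(m):=\int_W\varphi(n)\,\psi(\langle m,n\rangle)\,dn\qquad(\varphi\in\cS(W))
\]
commutes with $\Sp(W)$. For $f\in\cS(E)$, write $\widehat f$ for the Fourier transform in the variable $m\in W$.

Let $Z\subset\Hom(U,W)$ be the set of injective maps with isotropic image. It is the $\Sp(W)$-orbit of the map $x_0:u\mapsto(u,0)$. It is also open in the hypersurface defined by
\[
p(x):=\langle x(1,0),x(0,1)\rangle,
\]
and $dp$ vanishes nowhere on it. Hence $|dx/dp|$ is a smooth positive measure $\mu$ on $Z$. The linear map $x\mapsto sxg^{-1}$ has determinant $(\nu(s)/\det g)^4$, and it multiplies $p$ by $\nu(s)/\det g$. Therefore
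\begin{equation}\label{mu}
d\mu(sxg^{-1})=|\nu(s)/\det g|^3\,d\mu(x)\qquad(s\in\GSp(W),\ g\in\GL(U)).
\end{equation}

For $f\in\cS(E)$ and $\ell\in U^*\setminus\{0\}$, define
\begin{align*}
I(f)&:=\int_Z\int_U f(x,xu)\,du\,d\mu(x),\\
J_\ell(f)&:=\int_Z\int_U f(x,xu)\,\log|\ell(u)|\,du\,d\mu(x).
\end{align*}

\begin{lemma}\label{conv}
These integrals converge absolutely, and $I$ and $J_\ell$ are tempered distributions on $E$.
\end{lemma}

\begin{proof}
Let $K$ be a maximal compact subgroup of $\Sp(W)$. It is transitive on the Lagrangian planes, so the proper map
\[
K\times\GL(U)\rightarrow Z,\qquad(\kappa,g)\mapsto\kappa x_0g
\]
is onto. Let $dg$ be the Lebesgue measure on $\End(U)$. By \eqref{mu}, the image of $d\kappa\,|\det g|\,dg$ has the same relative invariance under $K\times\GL(U)$ as $\mu$. So it equals $\mu$ for a suitable Haar measure $d\kappa$. Substituting $w=gu$, we get
\begin{multline*}
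\int_Z\int_U |f(x,xu)|\,\phi(u)\,du\,d\mu(x)\\
=\int_K\int_{\End(U)}\int_U |f(\kappa x_0g,\kappa x_0w)|\,\phi(g^{-1}w)\,dw\,dg\,d\kappa
\end{multline*}
for every nonnegative measurable function $\phi$ on $U$, where $|f|$ is the usual modulus.

The function $f(\kappa x_0g,\kappa x_0w)$ decreases rapidly in $(g,w)$, uniformly in $\kappa$, with bounds given by Schwartz seminorms of $f$. Moreover,
\[
\log|\ell(g^{-1}w)|=\log|\ell(g^{\mathrm{adj}}w)|-\log|\det g|,
\]
where $g^{\mathrm{adj}}$ is the adjugate matrix. For a nonzero polynomial $P$, the function $\log|P|$ is integrable against a sufficiently negative power of $1+\|\cdot\|$. Both assertions follow.
\end{proof}

\begin{lemma}\label{fourier}
One has $I(\widehat f\,)=I(f)$ for all $f\in\cS(E)$.
\end{lemma}

\begin{proof}
For $\varphi\in\cS(W)$,
\begin{equation}\label{restr}
\widehat\varphi(x_0u)=\int_U\int_U\varphi(a,b)\,\psi(u\cdot b)\,da\,db .
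\end{equation}
By Fourier inversion, the equality
\[
\int_U\widehat\varphi(xu)\,du=\int_U\varphi(xu)\,du
\]
holds for $x=x_0$. Since the Fourier transform commutes with $\Sp(W)$, it holds for all $x\in Z$. Apply it to $\varphi=f(x,\cdot)$ and integrate over $Z$.
\end{proof}

Now define
\[
h_f(\ell):=J_\ell(f)-J_\ell(\widehat f\,).
\]
For $c\in\F^\times$ we have $J_{c\ell}=J_\ell+\log|c|\cdot I$. Thus Lemma \ref{fourier} shows that $h_f$ is a function on the projective line $\PP(U^*)$. Define an algebraic character of $\sA\times\GL(U)$ by
\[
\lambda(s,t,g):=\nu(s)^3\,t^2\,(\det g)^{-2}.
\]

\begin{lemma}\label{equiv}
For all $\gamma=(s,t,g)\in\sA(\F)\times\GL(U)$ and $f\in\cS(E)$,
\[
h_{\gamma f}(\ell)=|\lambda(\gamma)|\,\Big(h_f(\ell\circ g)+\log|t^2\nu(s)|\cdot I(f)\Big).
\]
\end{lemma}

\begin{proof}
We have $(\gamma f)(x,xu)=f(y,yw)$, where $y=s^{-1}xg$ and $w=t^{-1}g^{-1}u$. By \eqref{mu} and the equality $du=|t^2\det g|\,dw$,
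\begin{equation}\label{J}
J_\ell(\gamma f)=|\lambda(\gamma)|\,\big(J_{\ell\circ g}(f)+\log|t|\cdot I(f)\big).
\end{equation}
Since $\det(ts)=t^4\nu(s)^2$ and $\langle m,tsn\rangle=\langle t\nu(s)s^{-1}m,n\rangle$, we also have
\[
\widehat{\gamma f}=|t^2\nu(s)|^2\,\gamma'\widehat f,\qquad\textrm{where }\gamma':=(s,(t\nu(s))^{-1},g).
\]
Note that $(t^2\nu(s))^2\lambda(\gamma')=\lambda(\gamma)$. Applying \eqref{J} to $\gamma'$ and $\widehat f$, and using Lemma \ref{fourier}, we get
\[
J_\ell(\widehat{\gamma f})=|\lambda(\gamma)|\,\big(J_{\ell\circ g}(\widehat f\,)-\log|t\nu(s)|\cdot I(f)\big).
\]
Subtracting this from \eqref{J} gives the formula.
\end{proof}

\begin{lemma}\label{smooth}
The assignment $f\mapsto h_f$ is a continuous linear map from $\cS(E)$ to $C^\infty(\PP(U^*))$.
\end{lemma}

\begin{proof}
Fix $\ell\neq0$. By Lemma \ref{equiv},
\begin{equation}\label{sl}
h_f(\ell\circ g)=h_{gf}(\ell)\qquad\textrm{for all }g\in\SL(U).
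\end{equation}
By Lemma \ref{conv}, $f\mapsto h_f(\ell)$ is a continuous functional. Since $\cS(E)$ is a smooth Fr\'echet representation of $\SL(U)$, the right hand side of \eqref{sl} is smooth in $g$. On compact sets, each of its derivatives is bounded by a continuous seminorm of $f$. As $\SL(U)$ is transitive on $\PP(U^*)$, the assertion follows.
\end{proof}

\begin{lemma}\label{nonconst}
There is some $f\in\cS(E)$ such that $h_f$ is real valued and not constant.
\end{lemma}

\begin{proof}
If $f$ is real valued, then the complex conjugate of $\widehat f(x,m)$ is $\widehat f(x,-m)$. Since $J_\ell$ is invariant under $m\mapsto-m$, the function $h_f$ is then real valued.

Let $\ell,\ell'\in U^*$ be linearly independent. The function $\log|\ell/\ell'|$ is not constant, so there are real valued functions $\alpha,\beta\in C_c^\infty(U)$ such that
\[
\int_U\alpha(u)\,du=0,\qquad\int_U\alpha(u)\log|\ell(u)/\ell'(u)|\,du\neq0,\qquad\beta(0)=1.
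\]
Put $\varphi(a,b):=\alpha(a)\beta(b)$. Then $\varphi(x_0u)=\alpha(u)$, and $\widehat\varphi(x_0u)=0$ by \eqref{restr}. Hence the continuous function
\[
j(x):=\int_U(\varphi-\widehat\varphi)(xu)\,\log|\ell(u)/\ell'(u)|\,du\qquad(x\in Z)
\]
does not vanish at $x_0$. Let $\varphi_0\in C_c^\infty(\Hom(U,W))$ be nonnegative, positive at $x_0$, and supported in a sufficiently small neighborhood of $x_0$. For $f:=\varphi_0\otimes\varphi$, we then have
\[
h_f(\ell)-h_f(\ell')=\int_Z\varphi_0(x)\,j(x)\,d\mu(x)\neq0 .\qedhere
\]
\end{proof}

\section{Equivariant distributions}

Let $\G_0$, $V_0$ and $\theta$ be as in Section \ref{secorb}. Define an algebraic character $\Lambda$ of $\G_0$ by
\[
\begin{cases}
\Lambda(a_1,a_2,g):=\lambda(a_1,g)\,\lambda(a_2,g)\,\theta(a_1,a_2,g)^{-1},&\textrm{if }\F=\R;\\
\Lambda(a,c,g):=\lambda(a,g)\,\theta(a,c,g)^{-1},&\textrm{if }\F=\C.
\end{cases}
\]
We will construct a nonzero tempered distribution $T_0$ on $V_0$ such that
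\begin{equation}\label{goal}
T_0(\gamma f)=|\Lambda(\gamma)|\,\theta(\gamma)\,T_0(f)\qquad\textrm{for all $\gamma\in\G_0(\F)$ and $f\in\cS(V_0)$}.
\end{equation}
By the Schwartz kernel theorem, it suffices to give a continuous bilinear form on the Schwartz spaces of the two summands of $V_0$.

\begin{lemma}\label{real}
Such a distribution exists when $\F=\R$.
\end{lemma}

\begin{proof}
Orient the circle $\PP(U^*)$, and put
\[
T_0(f_1\otimes f_2):=\int_{\PP(U^*)}h_{f_1}\,dh_{f_2}\qquad(f_1,f_2\in\cS(E)).
\]
This is continuous by Lemma \ref{smooth}. The integral is unchanged when constants are added to $h_{f_1}$ and $h_{f_2}$. The map $\ell\mapsto\ell\circ g$ preserves the orientation if and only if $\det g>0$. Thus Lemma \ref{equiv} shows that $\gamma=(a_1,a_2,g)$ multiplies $T_0(f_1\otimes f_2)$ by
\[
|\lambda(a_1,g)\lambda(a_2,g)|\,\sgn(\det g)=|\Lambda(\gamma)|\,\theta(\gamma).
\]

Take $f$ as in Lemma \ref{nonconst}. Let $r_\vartheta\in\SL(U)$ be the rotation by the angle $\vartheta$, and let $f'$ be the derivative of $r_\vartheta f$ at $\vartheta=0$. By \eqref{sl}, $h_{f'}$ is the derivative $h_f'$ of $h_f$ along the rotations. Hence
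\[
T_0(f'\otimes f)=\pm\int_{\PP(U^*)}(h_f')^2\,d\vartheta\neq0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{complex}
Such a distribution exists when $\F=\C$.
\end{lemma}

\begin{proof}
View $h\in C^\infty(\PP(U^*))$ as a function on $U^*\setminus\{0\}$, with coordinates $\ell_1,\ell_2$. The $(1,0)$-form $\partial h$ annihilates the holomorphic Euler vector field. So there is a unique smooth function $Dh$ on $U^*\setminus\{0\}$ such that
\[
\partial h=Dh\cdot(\ell_1\,d\ell_2-\ell_2\,d\ell_1).
\]
For every linear automorphism $M$ of $U^*$,
\begin{equation}\label{D}
D(h\circ M)=\det M\cdot(Dh)\circ M .
\end{equation}
In particular, $Dh(c\ell)=c^{-2}Dh(\ell)$ for all $c\in\C^\times$. Thus $Dh$ is bounded by a multiple of $\|\ell\|^{-2}$, where $\|\cdot\|$ is a Euclidean norm, and the multiple is controlled by the $C^1$-norm of $h$. The function $\|\ell\|^{-2}$ is locally integrable on $U^*\cong\R^4$. Together with Lemma \ref{smooth}, this shows that
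\[
T_0(f\otimes\phi):=\int_{U^*}Dh_f(\ell)\,\phi(\ell)\,d\ell\qquad(f\in\cS(E),\ \phi\in\cS(U^*))
\]
is a continuous bilinear form.

Let $\gamma=(a,c,g)$. By Lemma \ref{equiv} and \eqref{D},
\[
T_0(\gamma(f\otimes\phi))=|\lambda(a,g)|\,\det g\int_{U^*}Dh_f(\ell\circ g)\,\phi(c^{-1}\ell\circ g)\,d\ell .
\]
Substitute $\ell'=c^{-1}\ell\circ g$. Then $d\ell'=|\theta(\gamma)|\,d\ell$ and $Dh_f(\ell\circ g)=c^{-2}Dh_f(\ell')$, and \eqref{goal} follows.

Finally, a function on $\PP(U^*)$ with $\partial h=0$ is anti-holomorphic, and hence constant. So $T_0\neq0$ by Lemma \ref{nonconst}.
\end{proof}

\section{Invariant distributions}

It remains to remove the positive character $|\Lambda|$ from \eqref{goal} without affecting Lemma \ref{orbits}. Regard $\G_0$ and $V_0$ as defined over $\Q$, and put
\[
\G:=\{(\gamma,b)\in\G_0\times\GL_2\mid\det b=\Lambda(\gamma)^{-1}\},\qquad V:=V_0\oplus\Q^2 .
\]
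The projection $\G\rightarrow\G_0$ has kernel $\SL_2$, and it has the section
\begin{equation}\label{section}
\gamma\mapsto(\gamma,\diag(\Lambda(\gamma)^{-1},1)).
\end{equation}
Hence $\G$ is a connected split reductive group. View $\theta$ as a character of $\G$. Note that $\dim V=26$ when $\F=\R$, and $\dim V=16$ when $\F=\C$.

\begin{proof}[Proof of Theorem \ref{main2}]
The groups $\SL_2(k)$ and $\GL_2(k)$ have the same two orbits in $k^2$. Therefore the $\G(k)$-orbits in $V_k$ are the products of these two orbits with the $\G_0(k)$-orbits, and the stabilizer of $(v,z)$ in $\G(k)$ projects onto the stabilizer of $v$ in $\G_0(k)$. So (a) follows from Lemma \ref{orbits}.

Let $T_0$ be as in Lemma \ref{real} or Lemma \ref{complex}, and put
\[
T(f):=T_0\Big(\int_{\F^2}f(\,\cdot\,,z)\,dz\Big)\qquad(f\in\cS(V_\F)).
\]
Then $T\neq0$. By \eqref{goal}, the element $(\gamma,b)\in\G(\F)$ multiplies $T(f)$ by
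\[
|\det b|\,|\Lambda(\gamma)|\,\theta(\gamma)=\theta(\gamma),
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Compose the cocharacter $y\mapsto\diag(y,1)$ of $\GL(U)\subset\G_0$ with the section \eqref{section}. This gives a cocharacter $\iota$ of $\G$ with $\theta(\iota(y))=y$. Put
\[
\sH:=\ker\theta\subset\G,\qquad\sigma:=\iota(-1).
\]
Then $\G=\sH\rtimes\iota(\GL_1)$. So $\sH$ is a connected normal subgroup of $\G$, and hence it is split reductive. The involution $\sigma$ normalizes $\sH$.

By Theorem \ref{main2}(a), $\G(k)$ is the product of $\sH(k)$ with the stabilizer of any point of $V_k$. Thus $\sH(k)$ and $\G(k)$ have the same orbits, which gives (a). Since $\theta(\sigma)=-1$, (b) follows from Theorem \ref{main2}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Embed $\G$ in $\SL_N$ over $\Q$, and put $\sX:=\SL_N\times^{\sH}V$. This is smooth, and it is affine because $\sH$ is reductive. It carries the $\SL_N$-equivariant involution
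\[
[g,v]\mapsto[g\sigma^{-1},\sigma v].
\]
The derived group of $\sH$ is a product of copies of $\Sp_4$ and $\SL_2$, and the quotient by it is a split torus. Hence $H^1(k,\sH)$ is trivial, and
\[
\sX(k)=\SL_N(k)\times^{\sH(k)}V_k .
\]
The assertions on orbits now follow from Theorem \ref{main1}(a).

Both $\SL_N(\F)$ and $\sH(\F)$ are unimodular, so their quotient has a positive invariant measure $dg$. Right translation by $\sigma$ multiplies $dg$ by a positive constant whose square is $1$, and hence preserves it. For $f\in C_c^\infty(\sX(\F))$, put $f_g(v):=f([g,v])$. Then
\[
f\mapsto\int_{\SL_N(\F)/\sH(\F)}T(f_g)\,dg
\]
is an $\SL_N(\F)$-invariant distribution on $\sX(\F)$. It is nonzero, as one sees in a local trivialization of the bundle $\sX(\F)\rightarrow\SL_N(\F)/\sH(\F)$. Since $\sigma T=-T$, it is negated by the involution.
\end{proof}

\end{document}
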